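# Compacted binary trees of arbitrary right height: uniform asymptotics and a Gumbel law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an asymptotic equivalent for the number of compacted, and of relaxed, binary trees of size $n$ and right height at most $k$, uniformly over all $0\le k\le\infty$. The relative error is $O(n^{-1/3})$. For fixed $k$ this contains the main theorems of Genitrini, Gittenberger, Kauers and Wallner. For $k=\infty$ it proves a conjecture of Elvey Price, Fang and Wallner. It also shows that the right height of a random compacted tree has Gumbel fluctuations around a mean asymptotic to $n^{1/3}(\frac14\log n)^{2/3}$.

## 1. Introduction

A *relaxed tree* of size $n$ is obtained from a plane binary tree with $n$ internal nodes as follows. The leftmost leaf is kept. Every other leaf is replaced by a pointer, either to the leftmost leaf or to an internal node that comes earlier in postorder. The tree is *compacted* if distinct nodes unfold to distinct binary trees. Equivalently, no two internal nodes have the same ordered pair of children. The *right height* is the largest number of right edges on a path from the root to an internal node of the underlying binary tree.

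Let $r_{k,n}$ and $c_{k,n}$ count relaxed and compacted trees of size $n$ and right height at most $k$. We allow $k=\infty$ and write $r_n,c_n$ in that case. Throughout,
$$K=k+3,\qquad \beta_K=\frac14+\Big(\frac14-\frac1K\Big)\tan^2\frac\pi K,\qquad \beta_\infty=\frac14,$$
and $a_1=-2.338\ldots$ is the largest zero of the Airy function $\mathrm{Ai}$.

### Previous results

Genitrini, Gittenberger, Kauers and Wallner [1, Theorems 3.3 and 3.4] proved that for each **fixed** $k$,
$$r_{k,n}\sim\gamma_k\,n!\Big(2\cos\frac\pi K\Big)^{2n}n^{-k/2},\qquad c_{k,n}\sim\kappa_k\,n!\Big(2\cos\frac\pi K\Big)^{2n}n^{-k/2-\beta_K}.\tag{1.1}$$
Their method does not allow $k$ to grow. They left open the unrestricted count and the average right height.

Elvey Price, Fang and Wallner [2] then proved
$$r_n=\Theta\big(n!\,4^ne^{3a_1n^{1/3}}n\big),\qquad c_n=\Theta\big(n!\,4^ne^{3a_1n^{1/3}}n^{3/4}\big).\tag{1.2}$$
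They conjectured that both ratios converge, and estimated the limits numerically as $166.952\ldots$ and $173.126\ldots$. Similar $\Theta$-results are known for minimal automata of finite binary languages [3] and for relaxed trees of higher arity [4]. A recent preprint [5] determines a leading constant in the related enumeration of tree-child networks; it is not used here. I know of no earlier asymptotic equivalent for growing $k$, and of no limit law for the right height.

### New results

Let $E(L)$ be the lowest Dirichlet eigenvalue of $-d^2/dx^2+x$ on $(0,L)$. It is the smallest root of
$$\mathrm{Ai}(-E)\,\mathrm{Bi}(L-E)=\mathrm{Bi}(-E)\,\mathrm{Ai}(L-E).\tag{1.3}$$
Put
$$\Psi(L)=3L\int_L^\infty\Big(E(z)-\frac{\pi^2}{z^2}\Big)\frac{dz}{z^2}.$$
At $L=\infty$ we use the limiting values $E=-a_1$, $E'=0$ and $\Psi=-3a_1$. Define
$$F_K(n)=n!\;n\,\Big(2\cos\frac\pi K\Big)^{2n}\sqrt{1-E'(L)}\;e^{-n^{1/3}\Psi(L)},\qquad L=\frac K{n^{1/3}}.$$

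**Theorem 1.** There are constants $\Gamma^r_K,\Gamma^c_K$ such that, as $n\to\infty$, **uniformly in $0\le k\le\infty$**,
$$r_{k,n}=\Gamma^r_K\,F_K(n)\,\big(1+O(\epsilon)\big),\qquad c_{k,n}=\Gamma^c_K\,n^{-\beta_K}F_K(n)\,\big(1+O(\epsilon)\big),$$
where $\epsilon=\min(K^2/n,\,n^{-1/3})$. Both families of constants are bounded away from $0$ and $\infty$, and both satisfy $\Gamma_K=\Gamma_\infty\big(1+O(K^{-1}\log K)\big)$.

Thus, when $k$ and $n$ tend to infinity in any manner, each count is explicit up to one absolute constant. We do not obtain closed forms for $\Gamma^r_\infty$ and $\Gamma^c_\infty$.

**Corollary 2 (the conjecture of [2]).** With relative error $O(n^{-1/3})$,
$$r_n\sim\Gamma^r_\infty\,n!\,4^ne^{3a_1n^{1/3}}n,\qquad c_n\sim\Gamma^c_\infty\,n!\,4^ne^{3a_1n^{1/3}}n^{3/4}.$$
Let $d_n$ be the number of minimal deterministic automata with $n$ transient states that accept a finite binary language. With the same error, $d_n\sim\Gamma^d\,n!\,8^ne^{3a_1n^{1/3}}n^{7/8}$ for a constant $\Gamma^d>0$.

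**Corollary 3 (the range of validity of (1.1)).** The formulas (1.1) hold whenever $k=o(n^{1/4})$, and this is sharp. If $k\sim xn^{1/4}$, the ratio of each left side to its right side tends to
$$e^{-\eta_2x^4},\qquad \eta_2=\frac{15-\pi^2}{48\pi^4}.$$
Moreover, with $J=\int_0^\infty\big(E(z)-\pi^2z^{-2}-\frac z2\mathbf 1_{z<1}\big)z^{-2}\,dz$,
$$\frac{\gamma_k}{\Gamma^r_K}=\frac{\kappa_k}{\Gamma^c_K}=\sqrt2\,\pi\,K^{3(K-1)/2}e^{-3JK}.$$

**Corollary 4 (the right height).** Let $H_n$ be the right height of a uniform compacted tree, or of a uniform relaxed tree, of size $n$. Put $I(L)=3L\int_L^\infty(E(z)+a_1)z^{-2}dz$. Uniformly for $L=Kn^{-1/3}\ge1$,
$$\mathbb P(H_n\le k)=\sqrt{1-E'(L)}\;e^{-n^{1/3}I(L)}\big(1+O(n^{-1/3}\log n)\big).\tag{1.4}$$
Let
$$\zeta_n=\log\frac{3n^{1/3}}{\pi\,\mathrm{Ai}'(a_1)^2\log n},\qquad k_n=n^{1/3}\Big(\big(\tfrac34\zeta_n\big)^{2/3}-a_1\Big),\qquad s_n=\Big(\frac n{2\log n}\Big)^{1/3}.$$
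Then $(H_n-k_n)/s_n$ converges in law, and with all moments, to the Gumbel distribution $\exp(-e^{-x})$. In particular, with $\gamma_{\mathrm E}$ denoting Euler's constant,
$$\mathbb EH_n=k_n+(\gamma_{\mathrm E}+o(1))s_n\sim n^{1/3}\big(\tfrac14\log n\big)^{2/3},\qquad \operatorname{Var}H_n\sim\frac{\pi^2}6s_n^2.$$

### Method

We start from the path encoding of [2], where the Airy profile was also found. A change of weights makes the transfer matrices symmetric. We then follow their slowly moving top eigenvector, in the spirit of the adiabatic theorem [6], with all estimates uniform in $K$. Neither (1.1) nor (1.2) is used in the proofs.

## 2. Paths and symmetric transfer matrices

We recall the encoding of [2, Section 2]. Read the underlying binary tree in postorder, skipping the leftmost leaf. Write $\mathsf U$ for each leaf and $\mathsf D$ for each internal node. This is a bijection onto Dyck paths of length $2n$.

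The height of the path just after a leaf is the number of right edges above that leaf. So right height at most $k$ means path height at most $k+1$. We shift heights by one. Paths then start and end at site $1$ and stay in $\{1,\dots,K-1\}$.

A step $\mathsf U$ preceded by $y$ steps $\mathsf D$ is a pointer with $y+1$ possible targets. In a compacted tree, each node must also have a new pair of children. This is automatic unless the node ends a factor $\mathsf{UUD}$, since otherwise it is the first internal node or has the preceding internal node as a child. At a factor $\mathsf{UUD}$, exactly $y$ of the $(y+1)^2$ pairs are forbidden.

Call a sequence $\omega=(\omega_y)_{y\ge0}$ *admissible with parameter* $\theta\in\mathbb R$ if all $\omega_y>0$ and $\omega_y=1-\theta/y+O(y^{-2})$. Give weight $y+1$ to each step $\mathsf U$ preceded by $y$ steps $\mathsf D$. Give an additional weight $\omega_y$ to each factor $\mathsf{UUD}$ preceded by $y$ steps $\mathsf D$. Let $Z^\omega_{K,n}$ be the total weight of the paths above. Then:

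* $r_{k,n}=Z^\omega_{K,n}$ for $\omega\equiv1$, with $\theta=0$.
* $c_{k,n}=Z^\omega_{K,n}$ for $\omega_y=1-y/(y+1)^2$, with $\theta=1$.
* $d_n=2^{n-1}Z^\omega_{\infty,n}$ for $\omega_0=1$ and $\omega_y=1-1/(2y+2)$ ($y\ge1$), with $\theta=\frac12$.

The last item follows the encoding of [3]. Depth-first search turns an automaton into a relaxed tree whose leaf is the rejecting sink and whose internal nodes are coloured accepting or rejecting. Minimality means that no two states, the sink included, have the same colour and the same successors. So the first internal node must accept, and each later factor $\mathsf{UUD}$ loses $y+1$ of its $2(y+1)^2$ choices.

Theorem 1 and Corollary 2 therefore follow from the next statement.

**Theorem 1′.** For every admissible $\omega$, uniformly in $3\le K\le\infty$,
$$Z^\omega_{K,n}=n^{-\theta\beta_K}F_K(n)\big(\Gamma^\omega_K+O(\epsilon)\big),\tag{2.1}$$
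where $\Gamma^\omega_K\asymp1$ and $\Gamma^\omega_K=\Gamma^\omega_\infty\big(1+O(K^{-1}\log K)\big)$.

**Conventions.** Positive constants $c,C$, implied constants, and thresholds such as "$N$ large" may depend on $\omega$ but **never on $K$**. Vectors are indexed by $1\le i<K$ and are extended by zero at $0$ and $K$. Norms are Euclidean, and an $O$-term for a vector bounds its norm.

Let $A_N$ be the symmetric tridiagonal matrix with zero diagonal and
$$A_N(i,i+1)=w_N(i):=\frac{(N+2-i)_+}{2N+5}=\frac12\Big(1-\frac{i+1/2}t\Big)_+,\qquad t=N+\tfrac52.$$
Suppose that step number $N$ crosses the edge $\{i,i+1\}$ and is preceded by $y$ steps $\mathsf D$. Then $N+2-i$ equals $2y+2$ if the step is $\mathsf U$, and $2y+3$ if it is $\mathsf D$. So using the step weights $N+2-i$ multiplies the weight of every Dyck path by the same number $2^n(2n+1)!!$.

Let $u_N(i)$ be the total weight of $N$-step paths from $1$ to $i$, with step weights $w_1,\dots,w_N$ and with the factors $\omega_y$. Then
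$$Z^\omega_{K,n}=\frac{(4n+5)!!}{15\cdot2^n(2n+1)!!}\,u_{2n}(1)=\frac{2^{9/2}}{15\sqrt\pi}\,n!\,4^nn^{3/2}\big(1+O(1/n)\big)\,u_{2n}(1).\tag{2.2}$$
Correcting for paths that end in $\mathsf{UUD}$ gives
$$u_N=A_Nu_{N-1}+B_Nu_{N-3},\qquad u_0=e_1,\quad u_{-1}=u_{-2}=0.\tag{2.3}$$
The only possibly nonzero entries of $B_N$ are
$$B_N(i+1,i)=\frac{(\omega_y-1)(2y+2)^2(2y+3)}{(2N+1)(2N+3)(2N+5)}\qquad(1\le i\le K-3,\ \ N-i=2y+2,\ \ y\in\mathbb Z_{\ge0}).$$
Write $\sum^*$ for a sum over $1\le i\le K-3$ with $i\equiv N\pmod 2$. For all these $i$,
$$B_N(i+1,i)=-\frac\theta{4N}+O\Big(\frac i{N^2}\Big),\qquad\text{and}\qquad\|B_N\|=O(1/N).\tag{2.4}$$

## 3. The continuous eigenvalue problem

For $0<L\le\infty$, let $\phi_L$ be the positive $L^2$-normalized eigenfunction belonging to $E(L)$.

For $\delta\in\mathbb R$, let $\pi^2+\eta(\delta)$ be the lowest Dirichlet eigenvalue of $-d^2/d\xi^2+\delta\xi$ on $(-\frac12,\frac12)$. Let $\chi_\delta$ be its positive normalized eigenfunction, continued to $\mathbb R$ by the differential equation. The eigenvalue is simple, so $\eta(\delta)$ and $\chi_\delta(\xi)$ are real-analytic in all variables [7, Chapter VII].

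We have $\eta(0)=0$ and $\chi_0(\xi)=\sqrt2\cos\pi\xi$. By reflection, $\eta$ is even and $\chi_{-\delta}(-\xi)=\chi_\delta(\xi)$. By scaling,
$$L^2E(L)=\pi^2+\tfrac12L^3+\eta(L^3),\qquad\phi_L(x)=L^{-1/2}\chi_{L^3}\big(x/L-\tfrac12\big).\tag{3.1}$$

**Lemma 5.**

(a) $E$ is decreasing, $0\le E(L)-\pi^2/L^2\le L/2$, and $\phi_L'(0)^2=1-E'(L)$.

(b) For $3\le L\le\infty$ we have $E(L)<2.6$, and $|\phi_L^{(j)}(x)|\le Ce^{-x}$ for $0\le x\le L$ and $0\le j\le4$.

(c) $\eta(\delta)=-\eta_2\delta^2+O(\delta^4)$ as $\delta\to0$.

(d) Let $\zeta(L)=\frac43(L+a_1)^{3/2}$. As $L\to\infty$,
$$E(L)+a_1\sim\frac{e^{-\zeta(L)}}{2\pi\,\mathrm{Ai}'(a_1)^2},\qquad I(L)\sim\frac{e^{-\zeta(L)}}{\pi\,\mathrm{Ai}'(a_1)^2\,\zeta(L)},\qquad E'(L)=O(e^{-L}).$$

*Proof.* (a) Monotonicity and the bounds follow from the variational principle, with test function $\sin(\pi x/L)$ for the upper bound. Hadamard's formula gives $E'(L)=-\phi_L'(L)^2$. Also
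$$\phi_L'(L)^2-\phi_L'(0)^2=\int_0^L(x-E)(\phi_L^2)'\,dx=-1.$$

(b) We have $E(L)\le\pi^2/9+3/2<2.6$. Hence $\phi_L^2\le2\|\phi_L\|_2\|\phi_L'\|_2<4$. For $x\ge7$ we have $\phi_L''\ge4\phi_L$, so the maximum principle gives $\phi_L(x)\le2e^{-2(x-7)}$. The equation $\phi_L''=(x-E)\phi_L$ then bounds $\phi_L''$. Interpolation on unit intervals bounds $\phi_L'$, and differentiating the equation bounds the remaining derivatives.

(c) The derivative $\dot\chi=\partial_\delta\chi_\delta|_{\delta=0}$ is the odd Dirichlet solution of $\dot\chi''+\pi^2\dot\chi=\xi\chi_0$, namely
$$\dot\chi=\frac{\sqrt2}{4\pi^2}\Big(\pi\big(\xi^2-\tfrac14\big)\sin\pi\xi+\xi\cos\pi\xi\Big).$$
Therefore $\frac12\eta''(0)=\int\xi\chi_0\dot\chi\,d\xi=(\pi^2-15)/(48\pi^4)$.

(d) Let $Q=\mathrm{Ai}/\mathrm{Bi}$. The Wronskian gives $Q'=-1/(\pi\mathrm{Bi}^2)$ and $Q'(a_1)=-\pi\mathrm{Ai}'(a_1)^2$. Also $Q(x)\sim\frac12\exp(-\frac43x^{3/2})$ as $x\to\infty$.

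By the variational principle, $\Delta:=E(L)+a_1\to0$. Equation (1.3) reads $Q(a_1-\Delta)=Q(L+a_1-\Delta)$. It shows first that $\Delta\sqrt L\to0$, and then gives the equivalent for $\Delta$. Differentiating it bounds $E'$. Finally, since $\zeta'(L)\sim2\sqrt L$, integration gives $I(L)\sim\frac32L^{-3/2}\Delta\sim2\Delta/\zeta(L)$. ∎

Define
$$V(s)=s^{-2/3}E(Ks^{-1/3})-\pi^2/K^2.$$
The first term is the lowest Dirichlet eigenvalue of $-d^2/dx^2+x/s$ on $(0,K)$, so $V$ is decreasing. Lemma 5(a,b) and the substitution $z=Ks^{-1/3}$ give
$$0\le V(s)\le\min\Big(\frac K{2s},\frac3{s^{2/3}}\Big),\qquad\int_0^nV(s)\,ds=n^{1/3}\Psi(Kn^{-1/3}).\tag{3.2}$$

## 4. The spectrum of $A_N$

In this section and the next, $N$ is large and
$$\tau=(N/2)^{1/3},\qquad L=K/\tau,\qquad\ell=\min(K,\tau),\qquad\varepsilon_N=\ell^2/N.$$
Thus $\varepsilon_{2n}=\epsilon/2$ and $1/N\le\varepsilon_N\le N^{-1/3}$. Since $\varepsilon_m\le\varepsilon_N(N/m)^{1/3}$ for $m\ge N$,
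$$\sum_{m>N}\varepsilon_m/m=O(\varepsilon_N).\tag{4.1}$$

Our approximate eigenvalue, approximate eigenvector and residual are
$$\mu=\mu_N=\cos(\pi/K)\,e^{-V(N/2)/2},\qquad\psi(i)=\psi_N(i)=\tau^{-1/2}\phi_L(i/\tau),\qquad\rho=A_N\psi-\mu\psi.$$
Also put
$$\sigma_K=\frac K\pi\sin\frac\pi K,\qquad S_N=\frac2K\sum\nolimits^*\sin\frac{\pi i}K\sin\frac{\pi(i+1)}K,\qquad b_N=\frac{S_N}{2\cos^3(\pi/K)},$$
with $\sigma_K=1$ and $S_N=\frac12$ when $K=\infty$. The numbers $b_N$ are bounded and $2$-periodic in $N$. Since $S_N+S_{N+1}=\cos\frac\pi K-\frac2K\sin\frac\pi K\sin\frac{2\pi}K$,
$$b_N+b_{N+1}=2\beta_K.\tag{4.2}$$

**Lemma 6.** We have
$$\|\psi\|^2=1+O(\ell/N),\qquad\|\rho\|=O\big(1/(\ell N)\big),\qquad\langle\rho,\psi\rangle=O(\varepsilon_N/N),\tag{4.3}$$
$$\sum i^2\psi(i)^2=O(\ell^2),\qquad\sum\nolimits^*\psi(i)\psi(i+1)=S_N+O(\varepsilon_N),\tag{4.4}$$
$$\psi(1)=\sigma_K\,\tau^{-3/2}\phi_L'(0)\big(1+O(\varepsilon_N)\big)\asymp\ell^{-3/2}.\tag{4.5}$$

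*Proof.* **Wide strips: $3<L\le\infty$.** Here $\ell=\tau$ and $\varepsilon_N\asymp1/\tau$. We use Lemma 5(b) throughout.

Replace $w_N(i)$ by $\frac12\big(1-(i+\frac12)/N\big)$. The change is $O(i/N^2)$ for $i\le N+2$ and $O(i/N)$ beyond, so $A_N\psi$ changes by $O(\tau/N^2)$. With $x=i/\tau$, Taylor's formula shows that the $i$-th entry of the new vector is
$$\Big(1-\frac iN\Big)\frac{\psi(i+1)+\psi(i-1)}2-\frac{\psi(i+1)-\psi(i-1)}{4N}=\tau^{-1/2}\Big(\phi_L+\frac{\phi_L''-x\phi_L}{2\tau^2}+O\big(\tau^{-4}(1+x)e^{-x}\big)\Big).$$
Now $\phi_L''-x\phi_L=-E(L)\phi_L$ and
$$\mu=1-\frac{E(L)}{2\tau^2}+O(\tau^{-4}).\tag{4.6}$$
Hence $\|\rho\|=O(\tau^{-4})$, which gives the last two claims of (4.3). The trapezoidal rule gives $\|\psi\|^2=1+O(\tau^{-2})$.

Comparison with integrals gives $\sum i^2\psi(i)^2=O(\tau^2)$. It also shows that $\sum^*\psi(i)\psi(i+1)$ and $S_N$ both equal $\frac12+O(1/\tau)$. Finally, (4.5) follows from Taylor's formula, because $1\le\phi_L'(0)\le C$ and $\sigma_K=1+O(\tau^{-2})$.

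**Narrow strips: $L\le3$.** Here $\ell\asymp K$. Put $h=1/K$, $\delta=L^3=2K^3/N\le27$ and $\xi_i=ih-\frac12$. By (3.1) and the definition of $w_N$,
$$\psi(i)=\sqrt h\,\chi_\delta(\xi_i),\qquad\mu=e^{-K/(2N)}\cos(\pi h)\,e^{-h^2\eta(\delta)/2},$$
$$w_N(i)=\tfrac12e^{-K/(2N)}\Big(1-\tfrac12\delta h^2\big(\xi_i+\tfrac h2\big)\Big)+O(K^2/N^2).$$
So, up to a vector of norm $O(K^2/N^2)$, we have $\rho(i)=e^{-K/(2N)}\sqrt h\,R(\delta,h,\xi_i)$, where
$$R(\delta,h,\xi)=\frac12\sum_\pm\Big(1-\tfrac12\delta h^2\big(\xi\pm\tfrac h2\big)\Big)\chi_\delta(\xi\pm h)-\cos(\pi h)\,e^{-h^2\eta(\delta)/2}\chi_\delta(\xi).$$

The analytic function $R$ is even in $h$ and vanishes at $h=0$. Its coefficient of $h^2$ is $\frac12\big(\chi_\delta''-\delta\xi\chi_\delta+(\pi^2+\eta)\chi_\delta\big)=0$. It also vanishes identically at $\delta=0$. Hence $R=\delta h^4R_1$ with $R_1$ smooth. Since $\delta h^4=2/(KN)$ and $K^2/N^2=O(1/(KN))$, the bound on $\|\rho\|$ follows.

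Next, $R(-\delta,h,-\xi)=R(\delta,h,\xi)$, so $R_1(0,h,\xi)$ is odd in $\xi$. The function $\chi_0$ is even and the grid $(\xi_i)$ is symmetric. Therefore
$$h\sum_iR_1(\delta,h,\xi_i)\chi_\delta(\xi_i)=O(\delta).$$
This gives $\langle\rho,\psi\rangle=O(\delta^2h^4+K^2/N^2)=O(K^2/N^2)$.

If $\chi_\delta$ is replaced by $\chi_0$, then $\|\psi\|^2$ becomes exactly $1$ and $\sum^*\psi(i)\psi(i+1)$ becomes exactly $S_N$. The function $\chi_\delta^2-\chi_0^2$ has integral zero and $C^2$-norm $O(\delta)$. The trapezoidal rule therefore gives $\|\psi\|^2=1+O(\delta h^2)$. A Riemann sum of mesh $2h$ gives $\sum^*\psi(i)\psi(i+1)=S_N+O(\delta h)$. Here $\delta h^2\asymp\ell/N$ and $\delta h\asymp\varepsilon_N$. The first claim of (4.4) holds because $i<K$.

Finally, $\chi_\delta(h-\frac12)\big/\big(h\chi_\delta'(-\frac12)\big)$ is smooth in $(\delta,h)$. It equals $1$ at $h=0$ and $\sin(\pi h)/(\pi h)$ at $\delta=0$. So it equals $\sigma_K+O(\delta h)$. Since $\tau^{-3/2}\phi_L'(0)=h^{3/2}\chi_\delta'(-\frac12)\asymp h^{3/2}$, this proves (4.5). ∎

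Let $\lambda_N=\|A_N\|\le1$ be the largest eigenvalue of $A_N$, with nonnegative unit eigenvector $f_N$. These also exist for $K=\infty$, because $A_N$ has finitely many nonzero entries.

**Lemma 7.** The eigenvalue $\lambda_N$ is simple, and every other eigenvalue is at most $\lambda_N-c\ell^{-2}$. Moreover,
$$\lambda_N=\mu_N+O(\varepsilon_N/N),\qquad\|f_N-\psi_N\|=O(\ell/N),\tag{4.7}$$
$$\lambda_N-\lambda_{N-1}=O(\ell/N^2),\qquad\|f_N-f_{N-1}\|=O(1/N).\tag{4.8}$$
In particular, by (3.2), $\lambda_N=\cos(\pi/K)\big(1+O(\ell/N)\big)$ and $\lambda_N\ge e^{-C/\ell^2}$.

*Proof.* Let $\lambda'$ be the second largest eigenvalue, counted with multiplicity. We first show that $\mu-\lambda'\ge c\ell^{-2}$. We apply the min–max principle to the identity
$$\|g\|^2-\langle g,A_Ng\rangle=\sum_{i=0}^{K-1}w_N(i)\big(g(i+1)-g(i)\big)^2+\sum_{i=1}^{K-1}\min(i/t,1)\,g(i)^2.$$

Suppose $L\le3$. Drop the second sum and use $w_N(i)\ge\frac12(1-K/t)$. This gives $1-\lambda'\ge(1-K/t)\big(1-\cos\frac{2\pi}K\big)$, so
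$$\lambda'\le\cos\frac{2\pi}K+O\Big(\frac1{KN}\Big).$$
By (3.2), $\mu\ge\cos\frac\pi K-\frac K{2N}\ge\cos\frac\pi K-\frac{27}{4K^2}$. For $K\ge3$,
$$\cos\frac\pi K-\cos\frac{2\pi}K=2\sin\frac{3\pi}{2K}\sin\frac\pi{2K}\ge\frac9{K^2}.$$
Hence $\mu-\lambda'\ge2/K^2$ for large $N$.

Suppose $L>3$, and let $m=\lfloor2.8\,\tau\rfloor<K$. The quadratic form is at least
$$\Big(1-\frac mt\Big)\cdot\frac12\sum_{i=0}^{m-1}\big(g(i+1)-g(i)\big)^2+\frac{m+1}t\sum_{i>m}g(i)^2.$$
With $g(0)=0$ and $g(m)$ free, the form $\frac12\sum_{i<m}(g(i+1)-g(i))^2$ has eigenvalues $1-\cos\frac{(2j-1)\pi}{2m+1}$ for $1\le j\le m$. Since $(3\pi/5.6)^2>2.8$,
$$1-\lambda'\ge\min\Big\{\Big(1-\frac mt\Big)\Big(1-\cos\frac{3\pi}{2m+1}\Big),\ \frac{m+1}t\Big\}=\frac{2.8+o(1)}{2\tau^2}.$$
Comparing with (4.6) and $E(L)<2.6$ gives $\mu-\lambda'\ge c\tau^{-2}$.

By (4.3), some eigenvalue lies within $O(1/(\ell N))=o(\ell^{-2})$ of $\mu$. It must be $\lambda_N$, which proves the gap.

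Expanding $\psi$ in eigenvectors shows that its component orthogonal to $f_N$ has norm $O(\ell^2\|\rho\|)=O(\ell/N)$. Together with the estimate for $\|\psi\|$, this bounds $\|f_N-\psi\|$. Then
$$(\lambda_N-\mu)\langle f_N,\psi\rangle=\langle f_N,\rho\rangle=\langle\psi,\rho\rangle+O(N^{-2}),$$
which completes (4.7).

For (4.8), note that
$$w_N(i)-w_{N-1}(i)=O\big(\min(i,N)/N^2\big).\tag{4.9}$$
So $\lambda_N-\lambda_{N-1}=O(1/N)=o(\ell^{-2})$. By (4.4), (4.7) and (4.9),
$$(A_N-\lambda_{N-1})f_{N-1}=(A_N-A_{N-1})f_{N-1}=O(\ell/N^2).$$
The gap now gives $\|f_N-f_{N-1}\|=O(\ell^3/N^2)=O(1/N)$. Taking the inner product of the last display with $f_N$ bounds $\lambda_N-\lambda_{N-1}$. ∎

## 5. Following the top eigenvector

Let $\mathcal H_N$ be the space of vectors supported on sites $i\equiv N+1\pmod2$, so that $u_N\in\mathcal H_N$. The matrix $A_N$ exchanges the two parity classes. Its spectrum is therefore symmetric, and $\big((-1)^if_N(i)\big)_i$ is the eigenvector for $-\lambda_N$.

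Write $\sqrt2f_N=p_N+q_N$ with $p_N\in\mathcal H_N$ and $q_N\in\mathcal H_{N-1}$. These are unit vectors, with $A_Nq_N=\lambda_Np_N$ and $A_Np_N=\lambda_Nq_N$. Lemma 7 gives
$$\|A_Nv\|\le\lambda_N(1-c\ell^{-2})\|v\|\qquad(v\in\mathcal H_{N-1},\ v\perp q_N),\tag{5.1}$$
$$\|q_N-p_{N-1}\|=O(1/N),\qquad\langle q_N,p_{N-1}\rangle=1+O(N^{-2}).\tag{5.2}$$
By (2.4), (4.4), (4.7) and (4.8),
$$\langle p_N,B_Np_{N-3}\rangle=2\sum\nolimits^*B_N(i+1,i)\,\psi(i)\psi(i+1)+O(\ell/N^2)=-\frac{\theta S_N}{2N}+O(\varepsilon_N/N).\tag{5.3}$$

Fix a large $N_0$ independent of $K$, and put
$$\nu_N=\lambda_Ne^{-\theta b_N/N},\qquad G_N=\prod_{m=N_0}^N\nu_m,\qquad v_N=u_N/G_N,$$
with $G_N=1$ for $N<N_0$.

**Lemma 8.** There is a number $\alpha=\alpha(K,\omega)=O(1)$ such that $v_N=\alpha p_N+O(\varepsilon_N)$. If $\omega\equiv1$, then $\alpha\ge c$.

*Proof.* Write $v_N=\alpha_Np_N+g_N$ with $g_N\perp p_N$, and let $M_N=\max_{m\le N}\|v_m\|$. For each fixed $N$, the number $M_N$ is bounded uniformly in $K$. For large $N$, (2.3) reads
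$$v_N=\frac{A_Nv_{N-1}}{\nu_N}+\frac{B_Nv_{N-3}}{\nu_N\nu_{N-1}\nu_{N-2}}=\frac{A_Nv_{N-1}}{\lambda_N}+O(M_N/N).\tag{5.4}$$
With (5.1) and (5.2), this gives
$$\alpha_N-\alpha_{N-1}=O(M_N/N),\qquad\|g_N\|\le(1-c\ell^{-2})\|g_{N-1}\|+CM_N/N.\tag{5.5}$$
We have $\varepsilon_{N-1}\le\varepsilon_NN/(N-1)$ and $\ell^2=o(N)$. Hence $(1-c\ell^{-2})\varepsilon_{N-1}\le\varepsilon_N-c/(2N)$ for large $N$. Induction from a fixed starting time now yields, for a large enough constant $C'$,
$$\|g_N\|\le C'\varepsilon_NM_N.\tag{5.6}$$

Next we sharpen the estimate for $\alpha_N$. By (5.2) and (5.6),
$$\langle q_N,v_{N-1}\rangle=\alpha_{N-1}\langle q_N,p_{N-1}\rangle+\langle q_N-p_{N-1},g_{N-1}\rangle=\alpha_{N-1}+O(\varepsilon_NM_N/N).$$
Also $\nu_N\nu_{N-1}\nu_{N-2}=\cos^3(\pi/K)\big(1+O(\ell/N)\big)$. Take the inner product of the exact equation in (5.4) with $p_N$, and use (5.3) and (5.6). This gives
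$$\alpha_N=\Big(1+\frac{\theta b_N}N\Big)\alpha_{N-1}-\frac{\theta b_N}N\alpha_{N-3}+O(\varepsilon_NM_N/N).$$
By (5.5), $\alpha_{N-1}-\alpha_{N-3}=O(M_N/N)$. Therefore
$$\alpha_N-\alpha_{N-1}=O(\varepsilon_NM_N/N).\tag{5.7}$$

By (4.1), (5.6) and (5.7), we have $M_N\le M_m+Cm^{-1/3}M_N$ whenever $N\ge m$ and $m$ is large. Fixing $m$ with $Cm^{-1/3}\le\frac12$ shows that $M_N=O(1)$. Then (5.7) shows that $\alpha_N$ has a limit $\alpha$, with $\alpha_N=\alpha+O(\varepsilon_N)$. This proves the first assertion.

Now let $\omega\equiv1$, so that $B_N=0$. For large $m$, define $v'_m=p_m$ and $v'_N=\lambda_N^{-1}A_Nv'_{N-1}$ for $N>m$. These vectors have norm at most $1$, and their orthogonal part starts at zero. So (5.6) and (5.7) hold for them with $M_N=1$ and with constants independent of $m$. Hence $\lim_N\langle v'_N,p_N\rangle=1+O(m^{-1/3})$. Fix $m$, independently of $K$, so that this limit is at least $\frac12$.

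The vector $p_m$ is supported on sites $i\le m+1$ with $i\equiv m+1\pmod 2$. Each such site is reached by an $m$-step path, of weight at least $\prod_{j\le m}(2j+5)^{-1}$. Thus $v_m\ge cp_m$ entrywise. The matrices $A_N$ are nonnegative, so $v_N\ge cv'_N$ for all $N\ge m$. It follows that $\alpha\ge c/2$. ∎

We need the single coordinate $v_N(1)$, whose main term has order only $\ell^{-3/2}$. A smoothing argument shows that the error there is smaller by the same factor.

**Lemma 9.** For even $N$, $\;v_N(1)=\sqrt2\,\psi_N(1)\big(\alpha+O(\varepsilon_N)\big)$.

*Proof.* Let $T=\lceil\ell^2\rceil$. For $N-T\le m\le N$, let $\psi^{[m]}$ be the $\mathcal H_m$-component of the fixed vector $\psi_N$, and put $z_m=v_m-\sqrt2\,\alpha\psi^{[m]}$. Lemmas 7 and 8 give $\|z_m\|=O(\varepsilon_N)$.

By (4.4), (4.8) and (4.9), both $(A_m-A_N)\psi_N$ and $\lambda_m-\lambda_N$ are $O(T\ell/N^2)=O(1/N)$. With (4.3) and (4.7), this gives $A_m\psi_N=\lambda_m\psi_N+O(1/N)$. By (5.4),
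$$z_m=\lambda_m^{-1}A_mz_{m-1}+O(1/N).\tag{5.8}$$

Let $P$ be the transition matrix of simple random walk on $\{1,2,\dots\}$, killed at $0$. Then $0\le A_m\le P$ entrywise, and
$$\|P^je_1\|^2=P^{2j}(1,1)=\frac{4^{-j}}{j+1}\binom{2j}j=O\big((j+1)^{-3/2}\big).$$
Any product of at most $T$ of the factors $\lambda_m^{-1}$ is $O(1)$ by Lemma 7. Iterate (5.8) $T$ times, take the first coordinate, and apply Cauchy–Schwarz to each term:
$$|z_N(1)|\le CT^{-3/4}\varepsilon_N+\frac CN\sum_{j<T}(j+1)^{-3/4}=O(\ell^{-3/2}\varepsilon_N).$$
The claim follows from (4.5). ∎

## 6. Proof of Theorem 1′

### The asymptotic formula

We have
$$\log\nu_m=\log\cos\frac\pi K-\frac12V(m/2)-\frac{\theta b_m}m+O(\varepsilon_m/m).$$
We sum this over $N_0\le m\le2n$, using three facts.

* By (4.1), the error terms form a convergent series with tail $O(\varepsilon_{2n})$.
* By (4.2), $\sum b_m/m=\beta_K\log n+\text{const}+O(1/n)$.
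* Since $V$ decreases, $\int_{(m-1)/2}^{m/2}V-\frac12V(\frac m2)$ lies between $0$ and $\frac12\big(V(\frac{m-1}2)-V(\frac m2)\big)$. These differences form a convergent series with tail at most $V(n)=O(\varepsilon_{2n})$.

Also $\int_0^{N_0}V=O(1)$. So (3.2) gives a number $g(K,\omega)\asymp1$ such that
$$G_{2n}=g(K,\omega)\Big(\cos\frac\pi K\Big)^{2n}n^{-\theta\beta_K}e^{-n^{1/3}\Psi(L)}\big(1+O(\epsilon)\big),\qquad L=Kn^{-1/3}.$$
By (4.5) and Lemma 5(a),
$$\psi_{2n}(1)=\sigma_K\,n^{-1/2}\sqrt{1-E'(L)}\,\big(1+O(\epsilon)\big).$$
Inserting these formulas and Lemma 9 into (2.2) proves (2.1), with $0\le\Gamma^\omega_K\le C$.

### Positivity of the constants

For $\omega\equiv1$, Lemma 8 gives $\Gamma^1_K\ge c$. In general, the sequence $1/\omega$ is admissible with parameter $-\theta$. Cauchy–Schwarz over the paths gives
$$Z^\omega_{K,n}\,Z^{1/\omega}_{K,n}\ge\big(Z^1_{K,n}\big)^2.$$
Letting $n\to\infty$ in (2.1) yields $\Gamma^\omega_K\Gamma^{1/\omega}_K\ge(\Gamma^1_K)^2$. Since $\Gamma^{1/\omega}_K\le C$, we conclude that $\Gamma^\omega_K\asymp1$.

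### Convergence of the constants

We need a crude tail bound.

**Lemma 10.** For finite $K$ and large $n$, $\;0\le1-Z^\omega_{K,n}/Z^\omega_{\infty,n}\le n^Ce^{-K/n^{1/3}}$.

*Proof.* Each $\omega_y$ occurs at most once in a path. So the product of these factors lies between $n^{-C}$ and $n^C$, and we may assume $\omega\equiv1$. In this proof $A_N,u_N,\lambda_N,G_N$ refer to the unrestricted model.

Let $W(i)=e^{i/n^{1/3}}$. Since $w_N(i)\le w_N(i-1)$,
$$(A_NW)(i)\le(1-i/t)_+\cosh(n^{-1/3})\,W(i).$$
Let $N_0\le N\le2n$. Then $\tau\le n^{1/3}$ and $\lambda_N\ge e^{-C/\tau^2}$. For a large constant $C'$, the right side is at most $\lambda_NW(i)$ when $i\ge C'\tau$, and it is $O(1)$ when $i<C'\tau$.

Since $u_{N-1}$ has at most $N$ nonzero entries and norm $O(G_N)$,
$$\langle W,u_N\rangle\le\lambda_N\langle W,u_{N-1}\rangle+C\sqrt N\,G_N.$$
Thus $\langle W,u_N\rangle\le Cn^{3/2}G_N$ for all $N\le2n$. The paths that are at site $K$ at time $N$ therefore contribute to $u_{2n}(1)$ at most
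$$u_N(K)\,\|A_{2n}\cdots A_{N+1}\|\le Cn^{3/2}e^{-K/n^{1/3}}G_{2n}.$$
Sum over $N$ and divide by $u_{2n}(1)\asymp n^{-1/2}G_{2n}$. ∎

We have $\Psi(L)=I(L)-3a_1-\pi^2/L^2$. Also $\log\cos\frac\pi K=-\frac{\pi^2}{2K^2}+O(K^{-4})$ and $\beta_K=\frac14+O(K^{-2})$. For $L=Kn^{-1/3}\ge1$, formula (2.1) therefore gives
$$\frac{Z^\omega_{K,n}}{Z^\omega_{\infty,n}}=\frac{\Gamma^\omega_K}{\Gamma^\omega_\infty}\sqrt{1-E'(L)}\;e^{-n^{1/3}I(L)}\big(1+O(n^{-1/3})\big).\tag{6.1}$$
For large $K$, choose $n=\lfloor(K/(C''\log K))^3\rfloor$ with $C''$ a large constant. By Lemma 10, the left side of (6.1) is $1+O(1/K)$. By Lemma 5(d), so is $\sqrt{1-E'(L)}\,e^{-n^{1/3}I(L)}$. Hence
$$\Gamma^\omega_K/\Gamma^\omega_\infty=1+O(K^{-1}\log K).$$
This completes the proof of Theorem 1′, and hence of Theorem 1 and Corollary 2. ∎

## 7. Proofs of Corollaries 3 and 4

**Proof of Corollary 3.** Let $L=Kn^{-1/3}\le1$. By (3.1) and Lemma 5(c),
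$$1-E'(L)=2\pi^2L^{-3}\big(1+O(L^3)\big)$$
and
$$\begin{aligned}n^{1/3}\Psi(L)&=3K\Big(J-\frac12\log L-\int_0^L\frac{\eta(z^3)}{z^4}\,dz\Big)\\&=3JK+\frac K2\log n-\frac{3K}2\log K+\eta_2\frac{K^4}n+O\Big(\frac{K^{10}}{n^3}\Big).\end{aligned}$$
Therefore
$$F_K(n)=\sqrt2\,\pi K^{3(K-1)/2}e^{-3JK}\;n!\Big(2\cos\frac\pi K\Big)^{2n}n^{-k/2}\exp\Big(-\eta_2\frac{K^4}n+O\Big(\frac{K^3}n+\frac{K^{10}}{n^3}\Big)\Big).$$
The error term tends to zero when $K=O(n^{1/4})$. All claims now follow from Theorem 1. ∎

**Proof of Corollary 4.** Formula (1.4) follows from (6.1) and the convergence rate of the constants.

Write $K=k_n+xs_n$, $L=Kn^{-1/3}$ and $L_*=k_nn^{-1/3}$. Then
$$\zeta(L_*)=\zeta_n,\qquad\zeta'(L_*)\sim(2\log n)^{1/3},\qquad L-L_*=x(2\log n)^{-1/3}.$$
So $\zeta(L)=\zeta_n+x+o(1)$ for bounded $x$. By Lemma 5(d) and the choice of $\zeta_n$,
$$n^{1/3}I(L)\sim\frac{\zeta_n}{\zeta(L)}\,e^{\zeta_n-\zeta(L)}\qquad(n,L\to\infty).\tag{7.1}$$
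The two sides of (7.1) are also comparable uniformly for $L\ge3$. Hence (1.4) gives $\mathbb P(H_n\le k)=\exp(-e^{-x})+o(1)$ for bounded $x$. Since $s_n\to\infty$, rounding and the shift $K-k=3$ are negligible. This proves convergence in law.

For convergence of moments, it suffices to bound every moment of $(H_n-k_n)/s_n$ uniformly in $n$. We treat four ranges, with $n$ large.

* **$0\le x\le\log^2n$.** Convexity gives $\zeta(L)\ge\zeta_n+x/2$. By (1.4), (7.1) and $E'\le0$, we get $\mathbb P(H_n>k)\le Ce^{-x/2}+Cn^{-1/3}\log n$.
* **$x>\log^2n$.** Lemma 10 gives $\mathbb P(H_n>k)\le n^C\exp\big(-x(2\log n)^{-1/3}\big)\le e^{-\sqrt x}$.
* **$x<0$ and $L\ge3$.** The chord of $\zeta$ from $-a_1$ to $L_*$ has slope $\frac23\zeta'(L_*)$, so $\zeta(L)\le\zeta_n-|x|/2$. Hence $\mathbb P(H_n\le k)\le C\exp(-ce^{|x|/2})$.
* **$L<3$.** Here $|x|=O(\log n)$. Monotonicity in $k$ and (1.4) give $\mathbb P(H_n\le k)\le Ce^{-cn^{1/3}}$.

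Integrating these bounds against any power of $|x|$ gives a bounded quantity. So all moments converge. The Gumbel law has mean $\gamma_{\mathrm E}$ and variance $\pi^2/6$, which gives the last assertions. ∎

## References

1. A. Genitrini, B. Gittenberger, M. Kauers, M. Wallner, *Asymptotic enumeration of compacted binary trees of bounded right height*, J. Combin. Theory Ser. A 172 (2020), 105177. arXiv:1703.10031.
2. A. Elvey Price, W. Fang, M. Wallner, *Compacted binary trees admit a stretched exponential*, J. Combin. Theory Ser. A 177 (2021), 105306. arXiv:1908.11181.
3. A. Elvey Price, W. Fang, M. Wallner, *Asymptotics of minimal deterministic finite automata recognizing a finite binary language*, AofA 2020, LIPIcs 159, 11:1–11:13.
4. M. Ghosh Dastidar, M. Wallner, *Asymptotics of relaxed $k$-ary trees*, AofA 2024, LIPIcs 302, Article 15. arXiv:2404.08415.
5. *Full asymptotic enumeration of tree-child networks via an Airy semigroup*, preprint, arXiv:2612.06641 (2026).
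6. T. Kato, *On the adiabatic theorem of quantum mechanics*, J. Phys. Soc. Japan 5 (1950), 435–439.
7. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
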